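\documentclass[twoside,fleqn]{article}
\usepackage{amsmath,amssymb}
\def\La{\Lambda}
\def\la{\lambda}
\def\na{\nabla}
\def\ka{\kappa}
\def\vr{\varrho}
\def\bx{\bar\xi}
\def\cL{{\cal L}}
\def\cE{{\cal E}}
\def\cG{{\cal G}}

\title{Cosmological constant, spectral sum rule and\\
decoupling of Planck scale physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using covariance and the spectral representation of the stress
tensor, we derive an exact sum rule for the running of the
cosmological constant (CC) with the Hubble rate $H$. It holds on de
Sitter space for quantum matter with any masses and any strength of
interaction. The running is the difference of two positive
integrals, of spin 0 and spin 2, whose total weight is measured by
the bending of light. We obtain a sharp two-sided bound on the
running and a non-perturbative decoupling theorem: in the absence of
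a long-range scalar, no term of order $M_P^2H^2$ survives once
Newton's constant is given its measured value. For a massive scalar
field we find the physical $\beta$-function in closed form.
\end{abstract}

\section{Introduction}

Empty space reacts when it is curved. The fluctuations of every
quantum field adjust to the geometry, and their energy changes with
it. Part of this reaction is already included in the constant $G$
that we measure. The rest, if there is any, would appear in an
expanding universe as a vacuum energy density $\La$ that depends on
the Hubble rate. Shapiro and Sol\`a\,\cite{SS} proposed that a
particle of mass $m$ contributes a multiple of $m^4F(H^2/m^2)$ to
the $\beta$-function of the CC, with $F(x)=F_1x+F_2x^2+\dots$. No
covariant mass-dependent scheme was available to calculate $F$, and
they assumed $F_1\neq0$. This gives
\begin{equation}
\beta_\La\equiv\frac{d\La}{d\ln H}=\frac{3\nu}{4\pi G}\,H^2\,,
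\label{nu}
\end{equation}
where the constant $\nu$ is dominated by the heaviest particles.
Their canonical value for Planck scale masses is $|\nu|=1/12\pi$.

The status of this law is still disputed. Off-shell adiabatic
renormalization of free fields, with the subtraction scale set equal
to $H$, produces such a term\,\cite{MS}, also on exact de Sitter
space\,\cite{SGM}. Others have argued that the subtraction scale
drops out of the physical CC\,\cite{Foot}, or that an $H^2$ term
only renormalizes $G$\,\cite{Holl}, and there are schemes in which
heavy free fields decouple\,\cite{FN}. The reply has been that such
arguments do not control the non-local part of the effective action
on a curved background\,\cite{SS09}. The known non-local form
factors\,\cite{GS,FPSZ,Mottola} do not settle the matter, since they
are one-loop results expanded around flat space, where the CC has no
form factor\,\cite{GS22}.

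Here we calculate $\beta_\La$ on de Sitter space without expanding
in curvature or in couplings. If $\La$ is a function of $H$ alone,
as in \cite{SS}, this determines it. Our tool is the spectral
representation of the stress tensor. Its flat space form is due to
\cite{CFL} and was applied to gravitational form factors in
\cite{dRT}. On spaces of constant curvature, Osborn and
Shore\,\cite{OS} related the $H$-derivative of the vacuum energy to
the integrated trace correlator, including its contact terms. The de
Sitter representation was developed in \cite{LPSS,Lop}, and
\cite{Lop} derived from it sum rules for two-dimensional central
charges. Our new step is an identity that ties the contact term of
the spin-0 channel to that of the spin-2 channel. It eliminates the
arbitrary $H^2$ term in favor of the measured $G$, after which
positivity bounds what is left.

\section{Physical running and spectral representation}

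Let $S_{\rm eff}[g]$ be the Euclidean effective action. It consists
of the classical vacuum action, with the usual terms quadratic in
curvature, and of all contributions of quantum matter. Gravity
itself is not quantized. The field equations are
$\cE_{\mu\nu}=T^{\rm ext}_{\mu\nu}$, where
$\cE^{\mu\nu}=(2/\sqrt g)\,\delta S_{\rm eff}/\delta g_{\mu\nu}$.
On the sphere of radius $1/H$, which describes de Sitter space in
its invariant vacuum, symmetry gives
\begin{equation}
\cE_{\mu\nu}=-\varepsilon(H)\,g_{\mu\nu}\,,\qquad
\varepsilon(H)=\frac{3H^2}{8\pi G}-\La(H)\,.
\label{eps}
\end{equation}
The second equality defines the running CC. Only $\varepsilon$ is
free of conventions, for a change of $G$ adds a multiple of $H^2$ to
$\La$. Hence $\nu$ has a meaning only after $G$ has been fixed by an
independent measurement.

To describe that measurement, perturb the metric by $h_{\mu\nu}$ and
write the first variation of $\cE_{\mu\nu}+\varepsilon g_{\mu\nu}$,
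at fixed $\varepsilon$, as $\frac12\cL h$. The operator $\cL$ is
proportional to the Hessian of the covariant functional
$S_{\rm eff}+\varepsilon\int\!\sqrt g$ at a stationary point. It is
therefore symmetric and $SO(5)$ invariant, and it annihilates pure
gauge perturbations. At separated points its kernel is
$-\langle T_{\mu\nu}T_{\alpha'\beta'}\rangle$, the connected
correlator of the matter stress tensor with the sign reversed.

Set $H=1$ for the moment. The Einstein operator $E$, defined by
$\delta(G_{\mu\nu}+3g_{\mu\nu})=\frac12Eh$, acts on transverse
traceless (TT) and on conformal perturbations as
\begin{equation}
Eh^{TT}=\la h^{TT},\qquad E(fg)=-2Df\,,\qquad
D_{\mu\nu}=\na_\mu\na_\nu-g_{\mu\nu}(\na^2+3)\,.
\label{E}
\end{equation}
We write $\la=-\na^2+2$ on TT tensors and $\la=-\na^2$ on scalars.
Every perturbation is a sum of these two kinds and a pure gauge. By
symmetry and conservation, $\cL$ is then described by two form
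factors:
\begin{equation}
\cL h^{TT}=\la K_2(\la)\,h^{TT},\qquad
\cL(fg)=-2D\,K_0(\la)f\,.
\end{equation}
In Einstein gravity both equal $1/8\pi G$. A constant $f$ changes
$H^2$ by $-fH^2$, which gives $d\varepsilon/dH^2=3K_0(0)$. We define
$G$ by the residue of the massless graviton pole, and shall see that
other measurements of $G$ lead to the same conclusions.
Differentiating (\ref{eps}) at fixed $G$, we obtain
\begin{equation}
\frac1{8\pi G}=K_2(0)\,,\qquad
\beta_\La=6H^2\big[K_2(0)-K_0(0)\big]\,,\qquad
\nu=1-\frac{K_0(0)}{K_2(0)}\,.
\label{def}
\end{equation}
This scheme is covariant and mass-dependent, and it involves no
subtraction scale.

We make two assumptions about the matter theory.

{\it i)} At separated points the correlator has the
K\"all\'en--Lehmann form
\begin{equation}
\langle TT'\rangle=\frac23\int_{s>0}\! d\vr_0(s)\,DD'\cG^{(0)}_s
+\int_{s>2}\! d\vr_2(s)\,s(s-2)\,\cG^{(2)}_s\,,
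\qquad d\vr_j\geq0\,.
\label{KL}
\end{equation}
Here $\cG^{(0)}_s=(\la+s)^{-1}$ is the scalar propagator, and
$\cG^{(2)}_s=(E+sJ)^{-1}$, with $Jh=h-g\,{\rm tr}\,h$, is the
Fierz--Pauli propagator. This is the standard expression of
unitarity. It results from inserting states of the principal and
complementary series, with conservation removing spin 1 and fixing
the operator $D$\,\cite{LPSS,Lop}. The absence of the exceptional
series is part of the assumption. Since $\cG^{(0)}_s\sim1/s$ at
small $s$, the integral $\int d\vr_0/s$ converges there.

{\it ii)} The integrals $\int d\vr_j/s^2$ converge at infinity, and
$K_j=o(\la^2)$ for large $\la$. In a renormalizable theory
$d\vr_j\sim ds$ and $K_j\sim\la$, up to logarithms.

We now reconstruct $\cL$, contact terms included. The first task is
to find a gauge invariant operator for each term of (\ref{KL}). For
spin 0, note that $D^\dagger h=D^{\mu\nu}h_{\mu\nu}$ is the
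linearized scalar curvature. It vanishes on TT and pure gauge
tensors, and $D^\dagger(fg)=3(\la-4)f$. Thus
\begin{equation}
L^{(0)}_s=-\tfrac23\,D\,\cG^{(0)}_sD^\dagger
\qquad\mbox{has}\qquad
K_0=\frac{\la-4}{\la+s}\,,\quad K_2=0\,.
\label{L0}
\end{equation}
For spin 2, consider the gauge invariant operator
\begin{equation}
E\,\cG^{(2)}_sE=E-sJ+s^2J\,\cG^{(2)}_sJ\,.
\end{equation}
Solutions of the homogeneous Fierz--Pauli equation are traceless, so
its kernel at separated points is $s^2\cG^{(2)}_s$. On TT tensors it
has $K_2=\la/(\la+s)$. From (\ref{E}) and $E(\na\na f)=0$ we find
\begin{equation}
(E+sJ)(fg+\na\na f)=(s-2)\,Df\,,
\end{equation}
so on conformal perturbations it has $K_0=-2/(s-2)$. Thus
\begin{equation}
L^{(2)}_s=-\frac{(s-2)\,E\,\cG^{(2)}_sE+2E}{s}
\qquad\mbox{has}\qquad
K_0=0\,,\quad K_2=-\frac{\la+2}{\la+s}\,.
\label{L2}
\end{equation}
At separated points the kernels of $-L^{(j)}_s$ are exactly the
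integrands of (\ref{KL}). As $s\to\infty$, the operators
$sL^{(j)}_s$ tend to the differential operators
$N_0=-\frac23DD^\dagger$ and $N_2=-EJ^{-1}E-2E$. By {\it ii)} the
integrals in
\begin{equation}
N=\cL-\sum_{j=0,2}\int d\vr_j(s)\,\big(L^{(j)}_s-N_j/s\big)
\end{equation}
converge, and the kernel of $N$ is supported at coincident points.

Hence $N$ is an invariant differential operator, built from $g$ and
$\na$. Commuting derivatives on the sphere produces only factors of
the metric. It follows that $Nh^{TT}=P_2(\la)h^{TT}$ and, by
conservation, $N(fg)=-2DP_0(\la)f$, with polynomials $P_j$. These
identities are local, so they also hold for tensors defined only on
a small open set. Two choices of such tensors constrain the $P_j$.

First, take a transverse vector with $\na^2v=-3v$ that is not a
Killing vector. It exists because the local solutions form an
infinite-dimensional space. Then $\na_{(\mu}v_{\nu)}$ is both TT and
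pure gauge. It is annihilated by $E$ and by $N$, so that $\la=0$ and
$P_2(0)=0$.

Second, take a local solution of $\na^2f=-4f$ with $Df\neq0$, which
exists for the same reason. Then $Df=fg+\na\na f$ is TT and is also
gauge equivalent to $fg$.\footnote{This overlap of the two channels
appears in \cite{OS} as an ambiguity in the decomposition of the
correlator. For local curvature actions, the linearized equations on
maximally symmetric spaces are classified in \cite{BCMV}.} From
$E(Df)=E(fg)=-2Df$ we see that as a TT tensor it has $\la=-2$. The
equality $N(Df)=N(fg)$ then gives $P_2(-2)=-2P_0(4)$.

Thus the form factors $P_0$ and $P_2/\la$ of $N$ are polynomials,
and the value of the first at $\la=4$ equals the value of the second
at $\la=-2$. Call it $\ka$. The subtracted integrals are $o(\la^2)$
by dominated convergence, so by {\it ii)} both polynomials are at
most linear. The form factors (\ref{L0}) and (\ref{L2}) vanish at
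the same two points. Restoring $H$, we arrive at
\begin{gather}
K_0=\ka+(\la-4H^2)\,\Pi_0(\la)\,,\qquad
K_2=\ka-(\la+2H^2)\,\Pi_2(\la)\,,
\label{K}\\
\Pi_j(\la)-\Pi_j(\la')=\int d\vr_j(s)
\Big(\frac1{s+\la}-\frac1{s+\la'}\Big)\,.
\label{Pi}
\end{gather}
These formulas also continue $K_j$ away from the discrete spectrum
of the sphere, as the Lorentzian theory requires. The essential
point is that the \emph{same} constant $\ka$ occurs in both
channels.

\section{Sum rule and decoupling}

The constant $\ka$ contains the bare $1/8\pi G$ together with the
large induced terms of order $m^2$. It cancels when (\ref{K}) is
inserted in (\ref{def}):
\begin{equation}
\beta_\La=12H^4\,\big[\,2\Pi_0(0)-\Pi_2(0)\,\big]\,.
\label{beta}
\end{equation}
This does not yet exclude (\ref{nu}), because non-local effects
might make $\Pi_j(0)$ grow like $1/H^2$. Indeed, even for heavy
fields the spectrum in (\ref{KL}) reaches down to $s=9H^2/4$. We use
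positivity to bound $\Pi_j(0)$ by quantities measured at short
distances.

Put $x=\la-4H^2$, $u=s+4H^2$ in the spin-0 channel, and
$x=\la+2H^2$, $u=s-2H^2$ in the spin-2 channel. In both cases $u>0$
and $s+\la=u+x$. Choose a squared momentum $q>H^2$, and let
$\ka_j+b_jx$ be the tangent to $K_j$ at $x=q$. The $\ka_j$ are the
values of $1/8\pi G$ that an experiment at this scale finds in the
two channels, and the $b_j$ are the four-derivative couplings.
Equations (\ref{K}) and (\ref{Pi}) give $\ka_0=\ka+\int dw_0$ and
$\ka_2=\ka-\int dw_2$, where
\begin{equation}
dw_j=\frac{q^2\,d\vr_j}{(u+q)^2}\,,\qquad
w(q)\equiv\ka_0-\ka_2=\int(dw_0+dw_2)\geq0\,.
\label{w}
\end{equation}
Note that $w$ is nondecreasing in $q$. The function $x/(u+x)$
differs from its tangent at $q$ by $-u(x-q)^2/[(u+q)^2(u+x)]$.
Therefore
\begin{equation}
K_j=\ka_j+b_jx\mp\Big(1-\frac xq\Big)^2\int dw_j\,\frac{u}{u+x}\,,
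\label{Taylor}
\end{equation}
with the upper sign for $j=0$. Setting $\la=0$ we obtain our main
result, the convergent sum rule
\begin{equation}
\frac{\beta_\La}{6H^2}=\frac{\nu}{8\pi G}
=2H^2(2b_0+b_2)+\int dw_0\,W_0(s)-\int dw_2\,W_2(s)\,,
\label{sum}
\end{equation}
with the weights
\begin{equation}
W_0=\Big(1+\frac{4H^2}q\Big)^2\Big(1+\frac{4H^2}s\Big)-1\,,\qquad
W_2=1-\Big(1-\frac{2H^2}q\Big)^2\Big(1-\frac{2H^2}s\Big)\,.
\end{equation}
Up to terms of order $H^2/q$, these are $4H^2/s$ and $2H^2/s$. Thus
intermediate states of spin 0 raise $\nu$ and those of spin 2 lower
it, whether they are made of bosons or of fermions.

Both weights are positive and nonincreasing in $s$, and
$W_2\leq1$. If the spectrum of spin $j$ starts at $s_j$, then
(\ref{w}) and (\ref{sum}) imply
\begin{equation}
-\,W_2(s_2)\,w(q)\ \leq\ \frac{\nu}{8\pi G}-2H^2(2b_0+b_2)
\ \leq\ W_0(s_0)\,w(q)\,.
\label{bound}
\end{equation}
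Under our assumptions this cannot be improved, since a measure
concentrated at $s_0$ or at $s_2$ saturates the corresponding side.

Now let $H\to0$ in a fixed theory. We need two further conditions.

{\it iii)} At each fixed $q$, the couplings $\ka_j$ and $b_j$ tend
to their finite flat space values. In other words, experiments of
fixed size have a flat limit.

{\it iv)} There is a constant $c>0$ such that $s_0\geq cH^2$. This
is much weaker than a mass gap. It holds with $c=9/4$ whenever only
the principal series occurs.

Taking the limit in (\ref{bound}) bounds
$\limsup|\beta_\La|/6H^2$ by $\max(1,4/c)\,w_{\rm flat}(q)$, for
every $q>0$. We may then let $q\to0$, and find
\begin{equation}
\limsup_{H\to0}\frac{|\beta_\La|}{6H^2}\leq\max(1,4/c)\,w_*\,,
\qquad w_*=\lim_{q\to0}w_{\rm flat}(q)\,.
\label{dec}
\end{equation}
By (\ref{w}) at $H=0$, the number $w_*$ is the weight of the flat
space measures at the single point $s=0$. It is nonzero only if the
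stress tensor creates a massless one-particle state, as it does for
a Brans--Dicke scalar. Massive particles, confined sectors and
photon pairs all give $w_*=0$. We have proved the following
decoupling theorem: \emph{under conditions i)--iv), a theory with
$w_*=0$ has $\beta_\La=o(H^2)$, and so $F_1=0$.} If moreover the
integrals $\int dw_j/s$ stay bounded, (\ref{sum}) gives
$\beta_\La=O(H^4)$. The condition $F_1=0$, regarded in \cite{SS} as
an additional fine-tuning, is thus automatic.

The running cannot be moved into $G$ either. Equation (\ref{Taylor})
gives
\begin{equation}
\ka_2\leq K_2(0)-2H^2b_2\leq\ka_0\,.
\end{equation}
So all these definitions of $1/8\pi G$ agree to within $w(q)$, up to
the term $2H^2b_2$. When $w_*=0$, the same two limits show that
$K_2(0)$ converges as $H\to0$, and it can contain no term
$m^2\ln H$. The terms of this kind in \cite{MS,SGM} arise from
setting a subtraction scale equal to $H$. They concern the way
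$\varepsilon$ is divided between $G$ and $\La$, and that scale is
absent from the response functions $K_j$.

\section{The running for a massive scalar field}

Consider a free scalar with mass $m$ and curvature coupling
$\xi=\bx+1/6$. We again set $H=1$ and define
$\eta=m^2+12\bx=\mu^2+1/4$. We take $\mu$ real, which covers heavy
fields. The correlator of $\phi^2$ has the known
representation\,\cite{BEGMP,LPSS}
\begin{gather}
\langle\phi^2\phi'^{\,2}\rangle=\frac1{8\pi^2}\int d\sigma\,\cG^{(0)}_s,
\qquad d\sigma=\omega(p)\,ds\,,\qquad s=p(3-p)\,,\\
\omega(p)\propto\cos(\pi p)\,\Phi(p)\Phi(3-p)\,,\qquad
\Phi(p)=\frac{\Gamma(\frac p2)^2\,\Gamma(\frac p2+i\mu)\,
\Gamma(\frac p2-i\mu)}{\Gamma(p)}\,,
\end{gather}
where $p=3/2+iy$ with $y>0$, and $\omega\to1$ as $y\to\infty$.

The trace of the stress tensor is $(3\bx\na^2-m^2)\phi^2$ plus a
$c$-number. The double trace of (\ref{KL}) is
$6\int d\vr_0\,(s+4)^2\cG^{(0)}_s$. Comparing the two gives
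\begin{equation}
8\pi^2d\vr_0=\frac16\Big(\frac{\eta}{s+4}-3\bx\Big)^2d\sigma\,.
\label{r0}
\end{equation}
For $\vr_2$ we use flat slicing, $a=e^t$, and the commutator of the
spatial average of $T^1{}_2$, to which spin 0 does not contribute.
This operator creates a pair with momenta $\pm{\bf k}$ with
$k_1k_2/a^2$ times the amplitude of $\phi^2$. If $\phi_k$ is the
mode function, then $n=a^3\phi_k^2$ obeys
\begin{equation}
(\partial_t^3+4\mu^2\partial_t)\,n+4(\partial_t+1)(k^2n/a^2)=0\,.
\end{equation}
Each spectral component of the commutator, multiplied by
$a^3a'^{\,3}$, is proportional to ${\rm Im}\,e^{pt+\bar pt'}$. Hence
a factor $k^2/a^2$ at both points multiplies $d\sigma$ by
$|p(p^2+4\mu^2)|^2/16|p+1|^2$. The angular average supplies a factor
$1/15$, and the $(12,12)$ component of $\cG^{(2)}_s$ at zero
momentum is $\frac12\cG^{(0)}_s$. Using $|p|^2=s$, $|p+1|^2=s+4$ and
$|p^2+4\mu^2|^2=(s-4\mu^2)^2+36\mu^2$, we find
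\begin{equation}
8\pi^2d\vr_2=\frac1{120}\Big[1-\frac{8\eta}{s+4}
+\frac{4\eta(4\eta+3)}{(s-2)(s+4)}\Big]d\sigma\,.
\label{r2}
\end{equation}
Partial fractions now reduce (\ref{beta}) to
\begin{equation}
\frac{4\pi^2}{3}\beta_\La=\Big(6\bx^2-\frac1{60}\Big)B_0
+\eta\Big(\frac{3\eta}{40}+\frac7{120}-\bx\Big)(B_0-B_1)
-\frac{\eta X}{30}+{\rm const}\,,
\label{pf}
\end{equation}
where
\begin{equation}
B_l=\int\frac{d\sigma}{s+l(l+3)}\,,\qquad
X=\int d\sigma\Big[\frac{4\eta+3}{(s-2)(s+4)}
+\frac{5\eta}{(s+4)^2}\Big]\,.
\end{equation}
The logarithmic divergence of $B_0$ is absorbed by the
four-derivative couplings of the vacuum action. These also fix the
constant, which is independent of $H$.

The $B_l$ are harmonic coefficients of the squared propagator on the
sphere. Let $d_n=1/[(n+1)(n+2)+\eta]$ be the eigenvalues of the
propagator, and let $\Psi(\eta)=\psi(\frac32+i\mu)+\psi(\frac32-i\mu)$,
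so that $\Psi'=\sum_{n\geq0}(2n+3)d_n^2$. The harmonic expansion
gives
\begin{align}
B_0&=\sum_n(n+1)(n+2)(2n+3)\,d_n^2
={\rm const}-\ln H^2-\Psi-\eta\Psi'\,,\\
B_0-B_1&=\sum_n(n+1)(n+2)(n+3)(d_n-d_{n+1})^2=1-\eta\Psi'\,.
\end{align}
The first sum is cut off at a fixed physical momentum $nH$. The
second is summed by parts using $d_n-d_{n+1}=2(n+2)d_nd_{n+1}$.

To find $X$, integrate the function
\begin{equation}
U(p)=\omega(p)\,\frac{(2p+1)(p-3)\,[(p-3)^2+4\mu^2]}{p-1}
\end{equation}
around a tall rectangle with sides ${\rm Re}\,p=3/2$ and $7/2$.
There are no poles inside, because the numerator cancels those of
$\omega$ at $p=3$ and $p=3\pm2i\mu$. The recurrence of the Gamma
function gives
\begin{equation}
U(p+2)=\omega(p)\,\frac{(2p+5)\,p\,(p-2)(p^2+4\mu^2)}{(p+1)^2}\,.
\end{equation}
On ${\rm Re}\,p=3/2$ the function $\omega$ is odd in $y$, and the
odd part of $[U(p+2)-U(p)]/\omega$ is $-36iy$ times the bracket in
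$X$. So the vertical sides contribute $36X$. On the upper and lower
sides Stirling's formula gives
$\omega=\pm[1+2\eta/(p-\frac32)^2+O(p^{-4})]$. With $v=p-\frac52$
this means
\begin{equation}
U=\pm\big[\,2v^3+(12\eta-\tfrac{19}2)\,v+\tfrac{27}2+O(1/v)\,\big]\,,
\end{equation}
and these two sides contribute $-54$. Hence $X=3/2$.

Restoring $H$, with $\eta=m^2/H^2+12\bx$, we obtain the exact
$\beta$-function
\begin{align}
\beta_\La=\frac{3H^4}{4\pi^2}\Big[\,A
&+\Big(\frac1{60}-6\bx^2\Big)
\Big(\ln\frac{H^2}{m^2}+\Psi+\eta\Psi'\Big)\nonumber\\
&+\eta\,(1-\eta\Psi')\Big(\frac{3\eta}{40}+\frac7{120}-\bx\Big)
-\frac{\eta}{20}\,\Big]\,,
\label{exact}
\end{align}
where the constant $A$ is set by the four-derivative couplings. This
replaces the undetermined function $F$ of \cite{SS}. For $m\gg H$ we
use
$\Psi=\ln\eta+\frac2{3\eta}-\frac1{15\eta^2}-\frac8{315\eta^3}+\dots$.
The terms of order $m^2H^2$ cancel, as the theorem requires, and
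\begin{equation}
\beta_\La=\frac{3H^4}{4\pi^2}\Big[A'
-\Big(72\bx^3-\frac{\bx}3+\frac{17}{1260}\Big)\frac{H^2}{m^2}
+O\Big(\frac{H^4}{m^4}\Big)\Big]
\label{heavy}
\end{equation}
with another constant $A'$.

The coefficient of $H^6/m^2$ allows an independent check. With
$r=R/12$ and $C^2$ the square of the Weyl tensor, the $1/m^2$ term
of the Schwinger--DeWitt Lagrangian\,\cite{Avr} is
\begin{equation}
\frac1{192\pi^2m^2}\Big[
-\Big(1728\bx^3-\frac{24\bx}5+\frac{16}{105}\Big)r^3
+\Big(\frac3{140}-\frac{2\bx}5\Big)\,rC^2+\dots\Big]\,.
\end{equation}
The omitted terms are of third order in $h$, or quadratic in $\na R$
or in the traceless Ricci tensor, and do not affect $K_j(0)$. The
terms $r^3$ and $rC^2$ contribute $H^4$ and $-8H^4$ to
$K_2(0)-K_0(0)$. Inserting this in (\ref{def}) reproduces all three
coefficients in (\ref{heavy}), with no use of the spectral
representation.

\section{Impact for the late universe}

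The same form factor governs the approach of a flat FLRW universe to
de Sitter space. For a homogeneous perturbation $h=f(t)g$ one has
$\delta H=(\dot f-Hf)/2$ and $D_{00}f=-6H\delta H$. The linearized
Friedmann equation for a matter density $\delta\rho$ is therefore
\begin{equation}
\delta\rho=3K_0(\la)\,\delta H^2\,,\qquad
\la=\partial_t^2+3H\partial_t\,,
\end{equation}
where $\delta H^2=2H\delta H$ and, by the usual continuation to real
time, $(s+\la)^{-1}$ is the retarded propagator. An observer who
uses the standard Friedmann equation infers the vacuum energy
$\delta\La=3[K_2(0)-K_0(\la)]\,\delta H^2$.

For dust, $\delta\rho\propto a^{-3}$ has $\la=0$. Apart from
transients we recover the cubic redshift law of \cite{SS},
$\delta\La=\nu\,\delta\rho/(1-\nu)$, with $\nu$ now given by
(\ref{sum}). For radiation, $\delta\rho\propto a^{-4}$ has
$\la=4H^2$ and $K_0=\ka$, so the spin-0 terms drop out. In general,
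then, no single $\nu$ describes both fluids.

We can also treat an arbitrary history that starts from the vacuum
and varies on the Hubble time scale. Take $q\gg H^2$, and omit in
(\ref{Taylor}) the corrections of order $H^2/q$ and the local terms
with $b_j$. Then
\begin{equation}
\delta\La=-3\,\delta H^2\!\int dw_2\,\frac{2H^2}s
-3\int dw_0\,\frac1{s+\la}\,(\la-4H^2)\,\delta H^2\,.
\end{equation}
The retarded kernel is $e^{-3H\tau/2}\sin(\Omega\tau)/\Omega$, with
$\Omega^2=s-9H^2/4$. For all $s\geq0$ its modulus is at most its
value at $s=0$, which is $(1-e^{-3H\tau})/3H$. Hence
\begin{equation}
|\delta\La(t)|\leq3w\,\max\Big\{|\delta H^2(t)|\,,\
\frac1{3H}\int^t\!dt'\,\big|(\la-4H^2)\,\delta H^2\big|\Big\}\,.
\label{time}
\end{equation}
This covers a dependence of $\La$ on $\dot H$ and on the past
history, and it does not use condition {\it iv)}. A scalar much
lighter than $H$ can enhance the static value (\ref{sum}), but in
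real time its effect grows at most linearly with the number of
$e$-folds.

\section{CC running and Solar System tests}

The weight $w$ that controls all these bounds can be measured
locally. For a static source with squared wave number $q\gg H^2$,
the linearized equations give
\begin{equation}
h_{00}=\frac{\rho}{3q}\Big(\frac4{K_2}-\frac1{K_0}\Big)\,,\qquad
h_{ij}=\frac{\rho}{3q}\Big(\frac2{K_2}+\frac1{K_0}\Big)\delta_{ij}\,.
\end{equation}
The ratio of the two potentials is the post-Newtonian parameter
$\gamma$. Writing $\Delta(q)$ for $K_0-K_2$ at $x=q$, we have
$\Delta/K_2=3(1-\gamma)/(4\gamma-2)$. By definition of the tangents,
$d(\Delta/q)/dq=-w/q^2$. Since $w$ is nondecreasing, integration up
to any $Q>q$ gives
\begin{equation}
w(q)\leq\frac{Q\,\Delta(q)-q\,\Delta(Q)}{Q-q}\,.
\end{equation}
Both spins lower $\gamma$, so they cannot hide each other.

The numbers that follow are estimates. They assume that linear
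response applies in the Solar System, which excludes screening, and
that the measured $\gamma$ refers to $q$ of the order of the inverse
squared impact parameter. Take $Q$ at a laboratory scale, where the
$K_j$ are still of order $1/8\pi G$. The terms with $\Delta(Q)$ and
$H^2b_j$ are then negligible, and
$8\pi Gw\lesssim\frac32(1-\gamma)$. The Cassini result
$\gamma-1=(2.1\pm2.3)\times10^{-5}$\,\cite{Cassini} gives
$8\pi Gw\lesssim4\times10^{-5}$ at two standard deviations. For
$s_0\geq2H^2$, Eq.~(\ref{bound}) becomes
\begin{equation}
-4\times10^{-5}\lesssim\nu\lesssim8\times10^{-5}\,.
\end{equation}
This range allows for any hidden sector that satisfies our
assumptions. It lies far below the canonical value
$2.6\times10^{-2}$ of \cite{SS}, and is comparable to the
uncertainty of cosmological fits such as
$\nu=(1.37^{+0.72}_{-0.95})\times10^{-4}$\,\cite{GLY}. Its edges can
be approached only through states with masses of order $H$. For a
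heavy field with $A'$ of order one, (\ref{heavy}) gives
$|\nu|\sim H^2/M_P^2\sim10^{-122}$.

\section{Conclusions}

We have replaced the hypothesis of a quadratic running of the CC by
the exact sum rule (\ref{sum}), valid for interacting matter and for
any ratio of the masses to $H$. It yields the sharp bound
(\ref{bound}), the decoupling theorem (\ref{dec}) and, for a scalar
field, the closed form (\ref{exact}). Planck scale particles
renormalize $G$, and leave no observable term $M_P^2H^2$ in the
vacuum energy.

The results rest on conditions {\it i)} and {\it ii)}, and the
decoupling theorem also on {\it iii)} and {\it iv)}. They concern de
Sitter space and its linear perturbations. We have not treated
graviton loops or the nonlinear response far from de Sitter space,
and we say nothing about the value of the CC itself. Within this
setting, a detection of $\nu\neq0$ would point to new states with
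masses near the Hubble scale, and not to Planck scale physics.

\begin{thebibliography}{99}

\bibitem{SS} I.L. Shapiro and J. Sol\`a, {\it Cosmological constant,
renormalization group and Planck scale physics}, preprint
UB-ECM-PF-03/15 (2003).

\bibitem{MS} C. Moreno-Pulido and J. Sol\`a Peracaula,
arXiv:2201.05827.

\bibitem{SGM} J. Sol\`a Peracaula, \`A. Gonz\'alez-Fuentes and
C. Moreno-Pulido, arXiv:2601.05218; J. Sol\`a Peracaula,
arXiv:2606.05352.

\bibitem{Foot} R. Foot, A. Kobakhidze, K.L. McDonald and
R.R. Volkas, Phys. Lett. B 664 (2008) 199.

\bibitem{Holl} L. Hollenstein, M. Jaccard, M. Maggiore and
E. Mitsou, Phys. Rev. D 85 (2012) 124031.

\bibitem{FN} A. Ferreiro and J. Navarro-Salas, arXiv:2005.05258.

\bibitem{SS09} I.L. Shapiro and J. Sol\`a, Phys. Lett. B 682 (2009)
105.

\bibitem{GS} E.V. Gorbar and I.L. Shapiro, JHEP 02 (2003) 021.

\bibitem{FPSZ} S.A. Franchino-Vi\~nas, T. de Paula Netto,
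I.L. Shapiro and O. Zanusso, Phys. Lett. B 790 (2019) 229.

\bibitem{Mottola} E. Mottola, arXiv:2607.18180.

\bibitem{GS22} E.V. Gorbar and I.L. Shapiro, arXiv:2203.09232.

\bibitem{CFL} A. Cappelli, D. Friedan and J.I. Latorre, Nucl. Phys.
B 352 (1991) 616.

\bibitem{dRT} C. de Rham and A.J. Tolley, arXiv:1909.00881.

\bibitem{OS} H. Osborn and G.M. Shore, arXiv:hep-th/9909043.

\bibitem{LPSS} M. Loparco, J. Penedones, K. Salehi Vaziri and
Z. Sun, JHEP 12 (2023) 159, arXiv:2306.00090.

\bibitem{Lop} M. Loparco, arXiv:2404.03739.

\bibitem{BCMV} P. Bueno, P.A. Cano, V.S. Min and M.R. Visser, Phys.
Rev. D 95 (2017) 044010.

\bibitem{BEGMP} J. Bros, H. Epstein, M. Gaudin, U. Moschella and
V. Pasquier, Commun. Math. Phys. 295 (2010) 261.

\bibitem{Avr} I.G. Avramidi, arXiv:hep-th/9510140; J. Matyjasek,
Phys. Rev. D 61 (2000) 124019.

\bibitem{Cassini} B. Bertotti, L. Iess and P. Tortora, Nature 425
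(2003) 374.

\bibitem{GLY} C.-Q. Geng, C.-C. Lee and L. Yin, arXiv:1704.02136.

\end{thebibliography}

\end{document}
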